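# A short proof of rationality for Igusa's zeta function of a semiquasihomogeneous polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of Zúñiga-Galindo's theorem on the Igusa zeta function of a semiquasihomogeneous polynomial. The proof works over every non-archimedean local field, and gives both the denominator and an algorithm for the numerator. One first-order Taylor expansion and one compactness argument lead to a two-term recurrence that is equivalent to the theorem.

## 1. Introduction

Throughout, $K$ is a non-archimedean local field of any characteristic, with valuation ring $\mathcal O$, uniformizer $\pi$, and a residue field of $q$ elements. We normalize the valuation by $v(\pi)=1$, put $|z|=q^{-v(z)}$, and give $\mathcal O^n$ Haar measure one. Igusa's local zeta function of $g\in K[x]=K[x_1,\dots,x_n]$ is

$$Z(g,s)=\int_{\mathcal O^n}|g(x)|^s\,dx,\qquad \operatorname{Re}(s)>0 .$$

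We write $t=q^{-s}$. For $g\in\mathcal O[x]$, knowing $Z(g,s)$ amounts to knowing, for every $j$, the number $N_j$ of zeros of $g$ in $(\mathcal O/\pi^j\mathcal O)^n$. In characteristic zero $Z(g,s)$ is always rational in $t$, by theorems of Igusa [5] and Denef [2]. In positive characteristic the general question is still recorded as open in [10].

Fix positive integers $\alpha_1,\dots,\alpha_n$ and $d$. Put $|\alpha|=\sum\alpha_i$, and give the monomial $x_1^{m_1}\cdots x_n^{m_n}$ the weight $\sum\alpha_im_i$. A *singular point* of a polynomial is a common zero of the polynomial and its first partial derivatives. As in [12], we call $F\in K[x]$ *semiquasihomogeneous*, with *quasihomogeneous part* $f$ of weight $d$ and exponents $\alpha_1,\dots,\alpha_n$, when:

- all monomials of $f$ have weight $d$, and all monomials of $F-f$ have weight greater than $d$;
- over an algebraic closure of $K$, the origin is the only singular point of $f$, and also of $F$.

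Our aim is a short proof of the following result of Zúñiga-Galindo [12, Theorem 3.5].

**Theorem 3.2.** *If $F\in K[x]$ is semiquasihomogeneous, with quasihomogeneous part of weight $d$ and exponents $\alpha_1,\dots,\alpha_n$, then*

$$Z(F,s)=\frac{L(t)}{(1-q^{-1}t)(1-q^{-|\alpha|}t^d)}$$

*for an effectively computable $L\in\mathbb Q[t,t^{-1}]$. When $F\in\mathcal O[x]$, we have $L\in\mathbb Q[t]$.*

Negative powers of $t$, which are left implicit in [12], come only from clearing denominators in $F$. The example $F=\pi^{-1}x_1^2$ shows that they must be allowed.

The proof in [12] iterates Igusa's stationary phase formula (see [6, §10.2]) along a tree of dilatations. The tree is bounded by means of the Nullstellensatz and Néron's desingularization [9]. Inclusion–exclusion is then used to treat the complement of a polydisc, and the trees of two nearby polynomials are compared.

In characteristic zero, Blanco, Budur and van der Veer [1] proved a motivic version using a weighted blow-up and the formula of [8] for $\mathbb Q$-resolutions. Nguyen and Yasuda [11] used $\mathbb Q$-resolutions and the $p$-adic McKay correspondence to treat quasihomogeneous polynomials, with characters, in large residue characteristic. Results for Newton non-degenerate polynomials, such as [13], do not cover the theorem (see Example 3.4).

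The proof below uses none of these tools, and does not need the implicit function theorem. We write the $j$-th coefficient $a_j$ of $(1-q^{-1}t)Z(F,s)$ as the integral of $w_j(F(x))$, where $w_j$ is a step function of mean zero. For large $j$, the region away from the singular point contributes exactly zero to $a_j$. So no zeta integral over that region has to be evaluated or compared with another. Rescaling what remains gives

$$a_{j+d}=q^{-|\alpha|}a_j\qquad\text{for all large } j,$$

which is the theorem. The argument also bounds $\deg L$, and it has the following consequence.

**Corollary 3.3.** *If $F\in\mathcal O[x]$ is semiquasihomogeneous with quasihomogeneous part $f$, then $(1-q^{-1}t)\bigl(Z(F,s)-Z(f,s)\bigr)$ is a polynomial in $t$.*

Several ingredients are borrowed. The weighted polydisc and the rescaled polynomials $F_k$ come from [12]. Lemma 3.1 is a version with a parameter of [12, Proposition 2.2], which goes back to Néron, and the family $G$ in it is the usual strict transform under the weighted blow-up, as in [1]. Lemma 2.1 adapts the classical Taylor argument for exponential sums to prime power moduli [7, §12.3]. The factor $1-q^{-1}t$ is familiar from the relation between those sums and zeta functions [3, §1.4]. Goldman [4] earlier treated strongly nondegenerate forms by counting solutions directly.

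## 2. Preliminaries

This section introduces the coefficients $a_j$ and proves the cancellation on which the argument rests.

For $j\in\mathbb Z$ and $z\in K$, put

$$w_j(z)=\begin{cases}1&\text{if } v(z)=j,\\ -q^{-1}&\text{if } v(z)=j-1,\\ 0&\text{otherwise.}\end{cases}$$

These functions have three properties.

**(a)** $w_j(\pi^dz)=w_{j-d}(z)$.

**(b)** $w_j(z)$ depends only on $z$ modulo $\pi^{j+1}\mathcal O$.

**(c)** If $m\le j-1$, then $w_j$ has mean zero on every coset of $\pi^m\mathcal O$.

The first two are immediate. For (c), such a coset either contains the support of $w_j$ or misses it, and the measure of $\{v(z)=j\}$ is $q^{-1}$ times that of $\{v(z)=j-1\}$.

For $g\in\mathcal O[x]$, define

$$a_j(g)=\int_{\mathcal O^n}w_j(g(x))\,dx .$$

This is zero for $j<0$. For $j\ge0$, property (b) makes it a finite sum:

$$a_j(g)=q^{-n(j+1)}\sum_{x\in(\mathcal O/\pi^{j+1}\mathcal O)^n}w_j(g(x)).\tag{2.1}$$

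We have $(1-q^{-1}t)|z|^s=\sum_{j\ge0}w_j(z)t^j$ for $z\in\mathcal O$, and the series converges uniformly in $z$ since $\operatorname{Re}(s)>0$. Substituting $z=g(x)$ and integrating gives

$$(1-q^{-1}t)\,Z(g,s)=\sum_{j\ge0}a_j(g)\,t^j .\tag{2.2}$$

We abbreviate $\partial/\partial x_i$ to $\partial_i$.

**Lemma 2.1.** *Let $g\in\mathcal O[x]$, let $c\ge1$ be an integer, and let $U\subseteq\mathcal O^n$ be a union of cosets of $\pi^c\mathcal O^n$. Suppose that $g,\partial_1g,\dots,\partial_ng$ have no common zero modulo $\pi^c$ in $U$. Then*

$$\int_Uw_j(g(x))\,dx=0\qquad\text{for all } j>2c .$$

*Proof.* Put $r=j-c$, so that $r>c$ and $2r\ge j+1$. The set $U$ is a finite disjoint union of cosets $b+\pi^r\mathcal O^n$, and we show that the integral over each of them is zero. Let $e=\min_iv(\partial_ig(b))$.

If $e\ge c$, the hypothesis gives $v(g(b))<c$. Then $v(g(x))=v(g(b))<j-1$ on the whole coset, so the integrand vanishes there.

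If $e<c$, we use the expansion

$$g(b+\pi^ry)\equiv g(b)+\pi^r\sum_i\partial_ig(b)\,y_i\pmod{\pi^{j+1}},\qquad y\in\mathcal O^n .$$

It holds in any characteristic, since the omitted terms have coefficients in $\pi^{2r}\mathcal O$. The linear part is a continuous homomorphism from $\mathcal O^n$ onto $\pi^{r+e}\mathcal O$, so it carries normalized Haar measure to normalized Haar measure. By (b), the mean of $w_j\circ g$ on $b+\pi^r\mathcal O^n$ therefore equals the mean of $w_j$ on $g(b)+\pi^{r+e}\mathcal O$. This is zero by (c), because $r+e\le j-1$. $\square$

## 3. Rationality of the zeta function of a semiquasihomogeneous polynomial

Let $F\in\mathcal O[x]$ be semiquasihomogeneous with quasihomogeneous part $f$. Write $u^\alpha x=(u^{\alpha_1}x_1,\dots,u^{\alpha_n}x_n)$, and put

$$G(u,x)=u^{-d}F(u^\alpha x),\qquad U=\mathcal O^n\smallsetminus\pi^\alpha\mathcal O^n .$$

The condition on the weights says that $G\in\mathcal O[u,x]$ and $G(0,x)=f(x)$. The set $U$ is compact and does not contain the origin. It is a union of cosets of $\pi^c\mathcal O^n$ whenever $c\ge\max_i\alpha_i$.

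**Lemma 3.1.** *There is an effectively computable integer $c\ge\max_i\alpha_i$ such that $G,\partial_1G,\dots,\partial_nG$ have no common zero modulo $\pi^c$ in $\mathcal O\times U$.*

*Proof.* Suppose that $(u,x)\in\mathcal O\times U$ is an exact common zero. If $u=0$, then $x$ is a nonzero singular point of $f$. If $u\ne0$, then $u^\alpha x$ is a nonzero singular point of $F$, since $\partial_iG(u,x)=u^{\alpha_i-d}(\partial_iF)(u^\alpha x)$. Both cases are excluded by hypothesis.

Hence the continuous function $\max(|G|,|\partial_1G|,\dots,|\partial_nG|)$ has a positive minimum on the compact set $\mathcal O\times U$, and every sufficiently large $c$ works. Whether a given $c\ge\max_i\alpha_i$ works is a finite check modulo $\pi^c$, so we find one by trying successive values. $\square$

**Theorem 3.2.** *If $F\in K[x]$ is semiquasihomogeneous, with quasihomogeneous part of weight $d$ and exponents $\alpha_1,\dots,\alpha_n$, then*

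$$Z(F,s)=\frac{L(t)}{(1-q^{-1}t)(1-q^{-|\alpha|}t^d)}$$

*for an effectively computable $L\in\mathbb Q[t,t^{-1}]$. When $F\in\mathcal O[x]$, we have $L\in\mathbb Q[t]$.*

*Proof.* Since $Z(F,s)=t^{-m}Z(\pi^mF,s)$ for every integer $m$, we may assume $F\in\mathcal O[x]$. Take $c$ from Lemma 3.1, and put $F_k(x)=G(\pi^k,x)$ for $k\ge0$. Then

$$F_0=F,\qquad F_k(\pi^\alpha x)=\pi^dF_{k+1}(x),\qquad F_k\equiv f\pmod{\pi^k}.$$

Lemma 2.1 applies to every $F_k$ on $U$ with this same $c$. So for $j>2c$, only $\pi^\alpha\mathcal O^n$ contributes to $a_j(F_k)$. Substituting $x=\pi^\alpha y$ there and using (a), we get

$$a_j(F_k)=q^{-|\alpha|}\,a_{j-d}(F_{k+1})\qquad(j>2c,\ k\ge0).\tag{3.1}$$

Now let $j>2c(d+1)$, and write $j=i+kd$ with integers $i,k$ such that $2c-d<i\le2c$. Then $kd>2cd$, so $k>2c\ge i$, and therefore $F_k\equiv f\pmod{\pi^{i+1}}$. The indices $j,j-d,\dots,i+d$ all exceed $2c$. Applying (3.1) $k$ times, and then (b), we obtain

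$$a_j(F)=q^{-k|\alpha|}a_i(F_k)=q^{-k|\alpha|}a_i(f).\tag{3.2}$$

Replacing $j$ by $j+d$ leaves $i$ unchanged and increases $k$ by one. Hence

$$a_{j+d}(F)=q^{-|\alpha|}a_j(F)\qquad\text{for all } j>2c(d+1).$$

Together with (2.2), this gives

$$(1-q^{-|\alpha|}t^d)(1-q^{-1}t)\,Z(F,s)=\sum_{j=0}^{2c(d+1)+d}\bigl(a_j(F)-q^{-|\alpha|}a_{j-d}(F)\bigr)t^j .\tag{3.3}$$

The right side is the required $L(t)$. To compute it, find $c$ by Lemma 3.1 and evaluate the finitely many sums (2.1) that occur in (3.3). $\square$

The proof uses less than the stated hypothesis. It is enough that neither $f$ nor $F$ has a singular point in $\mathcal O^n\smallsetminus\{0\}$.

**Corollary 3.3.** *If $F\in\mathcal O[x]$ is semiquasihomogeneous with quasihomogeneous part $f$, then $(1-q^{-1}t)\bigl(Z(F,s)-Z(f,s)\bigr)$ is a polynomial in $t$.*

*Proof.* Taking $u=0$ in Lemma 3.1 shows that the integer $c$ chosen for $F$ also serves for $f$. Applying (3.2) to both polynomials gives $a_j(F)=a_j(f)$ for $j>2c(d+1)$. The claim now follows from (2.2). $\square$

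**Example 3.4.** Consider $f=(x+y)^2+xz+z^2$, with $\alpha=(1,1,1)$ and $d=2$. This example of Kouchnirenko, recalled in [1], is degenerate for its Newton polyhedron. Over any field, the vanishing of its partial derivatives forces $z=x=0$, and $f=0$ then forces $y=0$. This applies in particular to the residue field, so we may take $c=1$.

Here $F_k=f$ for all $k$, and (3.1) reads $a_j=q^{-3}a_{j-2}$ for $j>2$. It remains to find $a_0,a_1,a_2$. A smooth conic over $\mathbb F_q$ has $q+1$ points, so $N_1=q^2$. Counting separately the solutions that are nonzero and zero modulo $\pi$ gives

$$N_2=(q^2-1)q^2+q^3,\qquad N_3=(q^2-1)q^4+q^5 .$$

The set $\{v(f)=j\}$ has measure $q^{-3j}N_j-q^{-3j-3}N_{j+1}$. It follows that $a_0=1-q^{-1}$, $a_1=-q^{-3}a_0$ and $a_2=q^{-3}a_0$. Thus, in every characteristic,

$$Z(f,s)=\frac{(1-q^{-1})(1-q^{-3}t)}{(1-q^{-1}t)(1-q^{-3}t^2)},$$

which agrees with Igusa's formula for a ternary quadratic form with good reduction [6, Chapter 10].
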